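\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Var}{Var}

\title{The Smallest Sets of Lines Blocking All Planes of $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

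\begin{abstract}
Let $f(n,q)$ be the least size of a set of lines of $\PG(n,q)$ that has a member in every plane. We determine $f(n,q)$ exactly for all $n$ and all $q\ge q_0$, where $q_0$ is an absolute constant, and we classify the extremal sets. In particular, the recursive construction of Kov\'acs, Nagy and Szab\'o is optimal in this range. For the same fields we solve their problem on the limit density, which turns out to be transcendental.
\end{abstract}

\section{Introduction}

Write $\PG(n,q)$ for the projective space of dimension $n$ over the field $\F_q$. Bose and Burton \cite{BB} showed that the smallest point sets meeting all subspaces of a given dimension are themselves subspaces. When the blocking objects have positive dimension, few exact answers are known. We treat the first such case.

\begin{defn}
A \emph{$(2,1)$-blocking set} of $\PG(n,q)$ is a set of lines that has a member in every plane. We denote the least size of such a set by $f(n,q)$, and call the sets of this size \emph{optimal}.
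\end{defn}

In the language of designs, $f(n,q)$ is the $q$-Tur\'an number $\mathcal T_q(n+1,3,2)$, or dually the $q$-covering number $\mathcal C_q(n+1,n-1,n-2)$; see \cite{Etz,EV}.

\paragraph{Known results.}
Clearly $f(n,q)=0$ for $n\le1$ and $f(2,q)=1$. Line spreads give $f(3,q)=q^2+1$, see \cite{BU}. Eisfeld and Metsch \cite{EM} proved that $f(4,q)=q^4+2q^2+q+1$ and described the optimal sets. Multiple blocking sets in this dimension were recently studied by D'haeseleer and Kurz \cite{DK}. According to \cite{KNS}, Metsch \cite{Metsch} announced the value of $f(5,q)$ for large $q$, but no proof was published.

For $n\ge5$, the Sch\"onheim-type inequality of Etzion and Vardy \cite{EV} gives
\[f(n,q)\ge q^{2n-4}+2q^{2n-6}+q^{2n-7}+2q^{2n-8},\]
see \cite[Proposition 1.8]{KNS}. The best upper bound comes from a recursive construction which extends those of \cite{EM,Metsch}.

\begin{theorem}[Kov\'acs, Nagy and Szab\'o, {\cite[Theorem 1.9]{KNS}}]\label{thm:KNS}
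For fixed $n\ge2$,
\[f(n,q)\le q^{2n-4}+2q^{2n-6}+2q^{2n-7}+3\sum_{i=8}^{11}q^{2n-i}+O(q^{2n-12}).\]
\end{theorem}

Their main open problem is to find the limit of $\varrho(n,q)$ as $n\to\infty$, where $\varrho(n,q)$ is $f(n,q)$ divided by the number of lines of $\PG(n,q)$.

\paragraph{New results.}
We close the gap between the bounds for all but finitely many $q$, in all dimensions at once.

\begin{theorem}[Exact value]\label{thm:main}
There is an absolute constant $q_0$ such that for every prime power $q\ge q_0$ and every $n\ge4$,
\[f(n,q)=q^{2k+2}f(n-k-1,q)+f(k,q)+\sum_{i=0}^kq^i\sum_{j=k}^{n-2}q^j,
\qquad\text{where } k=n-2^{\lfloor\log_2n\rfloor}.\]
\end{theorem}

Thus $f(n,q)$ is the polynomial called $f^*(n,q)$ in \cite{KNS}, and every coefficient in Theorem~\ref{thm:KNS} is sharp for $n\ge9$. The first values beyond \cite{EM} are
\begin{align*}
f(5,q)&=q^6+2q^4+2q^3+2q^2+q \qquad\text{(as announced by Metsch)},\\
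f(6,q)&=q^8+2q^6+2q^5+3q^4+2q^3+q^2+1,\\
f(7,q)&=q^{10}+2q^8+2q^7+3q^6+3q^5+2q^4+q^3+q^2+1.
\end{align*}

\begin{theorem}[Structure]\label{thm:structure}
Let $q,n,k$ be as in Theorem~\ref{thm:main}. Take a subspace $K$ of projective dimension $k$, and hyperplanes $H_P\supseteq K$, one for each point $P\in K$, such that $H_P$ runs through a pencil whenever $P$ runs through a line. Then the following lines form an optimal $(2,1)$-blocking set, and every optimal set arises in this way:
\begin{enumerate}
\item the lines disjoint from $K$ that project onto members of a fixed optimal set of the quotient by $K$;
\item for each $P\in K$, the lines of $H_P$ that meet $K$ exactly in $P$;
\item the lines of an optimal set of $K$.
\end{enumerate}
\end{theorem}

Since $q_0$ does not depend on $n$, we can pass to the limit.

\begin{cor}[Limit density]\label{cor:density}
For every prime power $q\ge q_0$,
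\[\lim_{n\to\infty}\varrho(n,q)=\frac{q^3-q^2+q+1}{q(q^4+1)}-\frac{q^2-1}{q}\sum_{j\ge2}\frac{q^{2^j}}{(q^{2^j}+1)(q^{2^{j+1}}+1)},\]
and this number is transcendental.
\end{cor}

The upper bound in Theorem~\ref{thm:main} is due to \cite{KNS}; our contribution is the lower bound and the classification. The proof follows the pattern of the stability method of Simonovits \cite{Sim}. We first show that an optimal set is close to the pullback of a spread, and then use optimality to remove the errors. After that we find subspaces of codimension $8,16,32,\dots$ in turn, by a self-correction argument in the spirit of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

Section~\ref{sec:prelim} contains the notation and two stability lemmas. Section~\ref{sec:upper} recalls the construction. The new results are proved in Section~\ref{sec:lower}, and Section~\ref{sec:end} discusses what remains open.

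\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on all dimensions are vector space dimensions, denoted by $\Dim$. Points, lines and planes are subspaces of dimension $1$, $2$ and $3$. We work in $V=\F_q^N$, write $F(N)=f(N-1,q)$, and say \emph{blocking set} for $(2,1)$-blocking set. The annihilator of $K\le V$ in $V^*$ is $K^\perp$. We identify its points with the hyperplanes containing $K$. A \emph{pencil} is the set of the $q+1$ hyperplanes through a subspace of codimension $2$. Its members cover $V$.

Put $[j]=(q^j-1)/(q-1)$ for $j\ge0$, put $[j]=0$ for $j<0$, and let $\theta=[3]$. Implied constants are absolute unless they carry a subscript; in particular, \emph{they never depend on a dimension}. For example, the Gaussian coefficients satisfy $\qb dk=q^{k(d-k)}(1+O(1/q))$ for $0\le k\le d$. We assume throughout that $q$ exceeds a sufficiently large absolute constant. All random choices are uniform.

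Given a set $\B$ of lines, $\deg P$ is the number of its members through a point $P$, and $\deg S$ is the number in a plane $S$. Its members through $P$ form a point set $T_P$ of $V/P$. We write $\B_K$ for the set of its members contained in $K$.

Let $K$ have dimension $m$ and codimension $a$. With respect to $K$, a line $L$ is \emph{skew} if $L\cap K=0$, and is a \emph{cross line at $P$} if $L\cap K$ is the point $P$. A skew line is a \emph{lift} of its image in $V/K$, and each line of $V/K$ has $q^{2m}$ lifts. A random complement of $K$ contains a given skew line with probability $q^{-2m}$. Hence
\begin{equation}\label{eq:skew}
\text{every blocking set has at least $q^{2m}F(a)$ skew lines,}
\end{equation}
with equality only if each complement of $K$ contains exactly $F(a)$ of its lines.

A hyperplane through $P\in K$ contains $q^{m-1}[a-1]=[N-2]-[m-1]$ cross lines at $P$ if it contains $K$, and $q^{m-2}$ more if it does not. We put
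\[c(a,m)=q^{m-1}[m][a-1],\]
and note that
\begin{equation}\label{eq:lines}
\qb{a+m}2=q^{2m}\qb a2+q^{m-1}[m][a]+\qb m2.
\end{equation}

\subsection{Sets that are close to subspaces}

The first lemma is a standard fact which goes back to Fournier \cite{Fou}. In it, subspaces are regarded as sets of vectors.

\begin{lemma}\label{lem:add}
Let $A$ be a non-empty subset of a finite vector space, invariant under non-zero scalars. If $\varepsilon=\Pr_{x,y\in A}(x+y\notin A)\le0.01$, then some subspace $U$ satisfies $|A\triangle U|\le12\varepsilon|A|$.
\end{lemma}

\begin{proof}
The function $\delta(x)=|(A+x)\setminus A|/|A|$ is subadditive and invariant under non-zero scalars, and its mean on $A$ is $\varepsilon$. Let $U=\{x:\delta(x)\le0.1\}$. If $z\in U+U$, then $b+z\in A$ for at least $0.8|A|$ elements $b\in A$. At most $0.2|A|$ elements of $A$ have $\delta>0.05$, so there is a $b$ with $\delta(b),\delta(b+z)\le0.05$. Thus $z\in U$, and $U$ is a subspace.

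Markov's inequality gives $|A\setminus U|\le10\varepsilon|A|$. Since $\sum_x(1-\delta(x))=|A|$, we also have $0.9|U\setminus A|\le\sum_{x\notin A}(1-\delta(x))=\varepsilon|A|$.
\end{proof}

Next we need a stability version of the Bose--Burton theorem that is uniform in the dimension. Results of this type are well known in the plane; see \cite{SW} and its references.

\begin{lemma}\label{lem:BB}
Let $C\ge1$, let $q$ be large in terms of $C$, and let $1\le k<d$. Let $X$ be a set of at most $q^k+Cq^{k-1}$ points of $\F_q^d$. Suppose that a random subspace $R$ of codimension $k$ misses $X$ with probability $\mu\le C/q$. Then the point set $\Sigma$ of some subspace of dimension $k+1$ satisfies
\[|\Sigma\setminus X|\le2\mu q^k\qquad\text{and}\qquad|X\setminus\Sigma|=O_C(q^{k-1}).\]
\end{lemma}

\begin{proof}
We may assume $d\ge k+2$. The union bound gives $|X|\ge(1-\mu)q^k$.

It suffices to find $\Sigma$ with $|X\cap\Sigma|\ge\gamma q^k$, where $\gamma=\gamma(C)>0$. Indeed, for each point $x\in\Sigma$, the event $R\cap\Sigma=x$ has probability $q^{k(d-k-1)}/\qb dk$. Given this event, $R$ contains a fixed point outside $\Sigma$ with probability $q^{-k}$. Therefore
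\[\mu\ge(1-O(1/q))\,q^{-k}|\Sigma\setminus X|\,\bigl(1-q^{-k}|X\setminus\Sigma|\bigr).\]
The last factor is at least $\gamma/2$. So $|\Sigma\setminus X|$, and hence $|X\setminus\Sigma|$, is $O_C(q^{k-1})$. Using the inequality again gives $|\Sigma\setminus X|\le2\mu q^k$.

Let $k=1$ and put $\nu=|X\cap R|$. Then $\E(\nu-1)_+=\E\nu-1+\mu\le2C/q$, while $\E\nu(\nu-1)=|X|(|X|-1)[d-2]/[d]\ge1/2$. Let $t$ be the largest number of collinear points of $X$. Given that $R$ contains two specified points of $X$, the mean of $\nu$ is at most $t+|X|/q\le t+2$. Thus $\E\nu^2(\nu-1)\le(t+2)\E\nu(\nu-1)$. The Cauchy--Schwarz inequality
\[\bigl(\E\nu(\nu-1)\bigr)^2\le\E(\nu-1)_+\cdot\E\nu^2(\nu-1)\]
now gives $t+2\ge q/(4C)$, as required.

For general $k$, take a random subspace $M$ of codimension $k-1$, and let $\mu_M$ be the proportion of its hyperplanes that miss $X$. The variable $\xi=|X\cap M|-q+2q\mu_M$ has mean at most $3C$. It is at least $|X\cap M|-q$, and by the union bound it is at least $q\mu_M\ge0$. So with probability at least $0.999$, the case $k=1$ applies in $M$ with the constant $3000C$. Then $M$ contains a \emph{rich} line, meaning one with at most $6000C$ points outside $X$.

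Two given points lie in $M$ with probability at most $q^{2-2k}$. Hence at least $0.998q^{2k}\ge0.997|X|^2$ ordered pairs of points of $X$ span rich lines. Lemma~\ref{lem:add} therefore applies, with $\varepsilon\le0.004$, to the set of vectors representing points of $X$. By its size, the resulting subspace has dimension $k+1$, and it contains at least $0.9q^k$ points of $X$.
\end{proof}

\begin{cor}\label{cor:hyp}
Let $d\ge3$, and let $X$ be a set of at most $[d-1]$ points of $\F_q^d$ which is missed by a proportion $O(1/q)$ of the lines. Then there is a hyperplane $J$ such that each point of $J\setminus X$ lies on $(1-O(1/q))q^{d-2}$ lines that miss $X$ and are not contained in $J$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:BB} with $k=d-2$ gives $J$ with $|X\setminus J|=O(q^{d-3})$. Each point of $J$ lies on $q^{d-2}$ lines not contained in $J$.
\end{proof}

\section{Upper bound for $f(n,q)$: the construction}\label{sec:upper}

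\begin{defn}
Suppose that a hyperplane $H_P$ of $V$ is assigned to each point $P$ of a subspace $K$. A line $L\subseteq K$ is \emph{regular} if the hyperplanes $H_P$, $P\in L$, contain $K$ and form a pencil. Equivalently, $P\mapsto H_P$ maps $L$ bijectively onto a line of $K^\perp$.
\end{defn}

The following is the construction of \cite[Section 3.3]{KNS}, in the form that we need.

\begin{lemma}\label{lem:constr}
Let $K$ have dimension $m$ and codimension $a\ge1$, and assign hyperplanes $H_P\supseteq K$ to its points. Let $\B_0$ be a blocking set of $V/K$, and let $\B_1$ be a blocking set of $K$ containing all irregular lines. Then the lifts of $\B_0$, the cross lines at $P$ in $H_P$ for all $P\in K$, and $\B_1$ together form a blocking set of size $q^{2m}|\B_0|+c(a,m)+|\B_1|$. Consequently,
\begin{align}
F(a+m)&\le q^{2m}F(a)+c(a,m)+\qb m2,\label{eq:crude}\\
F(a+m)&\le q^{2m}F(a)+c(a,m)+F(m)+[m-a][m-1].\label{eq:fine}
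\end{align}
\end{lemma}

\begin{proof}
Let $S$ be a plane. If $S\cap K=0$, then $S$ contains a lift of a line of $\B_0$. If $S\cap K$ is a point $P$, then $S\cap H_P$ contains a cross line at $P$. If $S\cap K$ is a regular line, then $S\subseteq H_P$ for some point $P$ of this line, so again $S$ contains a chosen cross line. In the remaining cases $S$ contains a line of $\B_1$.

For \eqref{eq:crude}, let $\B_1$ consist of all lines of $K$. For \eqref{eq:fine}, define $H_P$ by a linear map $K\to K^\perp$ of maximal rank, choosing it arbitrarily on the kernel. Only lines meeting the kernel can be irregular, and there are at most $[m-a][m-1]$ of them.
\end{proof}

\begin{cor}\label{cor:basic}
Let $\B$ be optimal in $V$, with $N\ge2$. Then every point $P$ satisfies
\begin{equation}\label{eq:deg}
\deg P\le F(N)-q^2F(N-1)\le[N-2].
\end{equation}
If $N\ge5$, then the mean of $\deg S$ over all planes is
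\begin{equation}\label{eq:mean}
\theta F(N)\Big/\qb N2\le1+q^{-2}+O(q^{-3}).
\end{equation}
\end{cor}

\begin{proof}
For \eqref{eq:deg}, use \eqref{eq:skew} and \eqref{eq:crude} with $m=1$. For \eqref{eq:mean}, take $a=4$ in \eqref{eq:lines} and \eqref{eq:crude}. Since $\theta F(4)=\qb42$, we obtain
\[\theta F(N)-\qb N2\le\theta c(4,m)+\theta\qb m2=q^{2N-6}(1+O(1/q)).\qedhere\]
\end{proof}

Regularity is a rigid condition, as the next lemma shows. Fix any assignment $P\mapsto H_P$, and let $P\in L\subseteq K$. We say that the flag $(P,L)$ has \emph{type $0$} if $H_Q$ is the same for all points $Q\ne P$ of $L$. It has \emph{type $H$}, for a hyperplane $H\supseteq K$, if $L$ is regular once $H_P$ is replaced by $H$. A flag has at most one type.

\begin{lemma}\label{lem:plane}
Let $S\subseteq K$ be a plane and $P\in S$. If all lines of $S$ missing $P$ are regular, then the $q+1$ flags $(P,L)$ in $S$ have a common type. In particular, no plane of $K$ contains exactly one irregular line.
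\end{lemma}

\begin{proof}
Write $h(Q)=H_Q$, viewed as a point of $K^\perp$, for $Q\in S\setminus\{P\}$. Let $M_1\ne M_2$ be lines of $S$ missing $P$. Any point other than $P$ outside $M_1\cup M_2$ lies on a line missing both $P$ and $M_1\cap M_2$. Hence the image of $h$ lies in the span of $h(M_1)$ and $h(M_2)$.

If $h(M_1)=h(M_2)$ for some such pair, then $h$ takes only $q+1$ values. Points on different lines through $P$ have different values, so all the flags have type $0$.

Otherwise the $q^2$ lines missing $P$ have distinct images in a plane $\pi$. Two points with the same value would be collinear with $P$, and would give $2q$ concurrent lines in $\pi$. So $h$ is injective and omits exactly one point $H$ of $\pi$. The $q^2$ image lines are then all the lines of $\pi$ missing $H$. By injectivity, two points collinear with $P$ are not mapped into any of these lines, so their images are collinear with $H$. Thus all the flags have type $H$.

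For the last assertion, choose $P$ on the irregular line. The other flags at $P$ have type $H_P$, so this line is regular after all.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Throughout this section, $\B$ is an optimal blocking set of $V$ and $N\ge5$.

\begin{defn}
We say that $\B$ \emph{splits along} a subspace $K\ne0$ if every plane meeting $K$ contains a line of $\B$ that meets $K$.
\end{defn}

This only needs to be checked for planes that meet $K$ in a single point. If $\B$ splits along $K$, then its skew lines can be replaced by the lifts of any blocking set of $V/K$, and the result is again a blocking set.

\subsection{Dense subspaces of codimension two}

Let $\cU$ be the family of those subspaces of codimension $2$ in which at least $90\%$ of the lines belong to $\B$.

\begin{prop}\label{prop:dense}
All but $O(q^{2N-7})$ lines of $\B$ lie in members of $\cU$, and $|\cU|\le q^2+O(q)$. Moreover, some subspace $K$ of codimension $4$ lies in at least $q^2-O(q)$ members of $\cU$.
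\end{prop}

\begin{proof}
We start from the standard equations, as in \cite[Section 4]{KNS}. The mean in \eqref{eq:mean} is at least $1$, so the mean degree of a point is $r=q^{N-4}(1+O(1/q))$. Counting pairs of concurrent lines gives $\sum_P\deg P(\deg P-1)=\sum_S\deg S(\deg S-1)$. Therefore
\begin{equation}\label{eq:standard}
\begin{split}
\sum_P(\deg P-r)^2&+\sum_S(\deg S-1)(\theta-\deg S)\\
&=\theta\sum_S(\deg S-1)-[N]r(r-1)=O(q^{3N-10}).
\end{split}
\end{equation}
Here we used that $[N]r(r-1)=q^{3N-9}(1+O(1/q))$, and that by \eqref{eq:mean} the term before it is at most $q^{3N-9}(1+O(1/q))$. All summands in the first row are non-negative.

\smallskip\noindent\emph{Step 1: covering $\B$.}
Let $A_P$ be the set of vectors $x\notin P$ with $\gen{P,x}\in\B$. For independent random $x,y\in A_P$, let $\varepsilon_P$ be the probability that $x+y\notin A_P$ or $\gen{x,y}\notin\B$. Put $\varepsilon_P=0$ if $A_P$ is empty. We claim that
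\begin{equation}\label{eq:eps}
\sum_P\varepsilon_P(\deg P)^2=O(q^{3N-10}).
\end{equation}
Condition on $L_1=\gen{P,x}$ and $L_2=\gen{P,y}$. The cases $L_1=L_2$ contribute at most $\sum_P\deg P=O(q^{2N-5})$, which is small enough since $N\ge5$. Otherwise $L_1$ and $L_2$ span a plane $S$. In it, $\gen{P,x+y}$ is uniform among the other $q-1$ lines through $P$, and $\gen{x,y}$ is uniform among the $q^2$ lines missing $P$. So each line of $S$ outside $\B$ accounts for at most $q(q+1)+\theta^2/q^2$.

The contribution of $S$ is thus $O(q^2(\theta-\deg S))$, and it is also at most $\deg S(\deg S-1)$. Use the first bound if $\deg S\ge\theta/2$ and the second otherwise. In both cases we get $O((\deg S-1)(\theta-\deg S))$, so \eqref{eq:eps} follows from \eqref{eq:standard}.

Call $P$ \emph{typical} if $|\deg P-r|\le r/2$ and $\varepsilon_P\le0.001$. For such a point, Lemma~\ref{lem:add} gives a subspace $U_P$ with $|A_P\triangle U_P|\le12\varepsilon_P|A_P|$. As $|A_P|=(q^2-q)\deg P$, it has codimension $2$. The proportion of pairs of its vectors that span a line of $\B$ is at least $(1-25\varepsilon_P)/(1+12\varepsilon_P)^2>0.9$, so $U_P\in\cU$. Only $O(\varepsilon_P\deg P)$ lines of $\B$ through $P$ are not contained in $U_P$.

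Hence for every point $P$, typical or not, the number of lines of $\B$ through $P$ lying in no member of $\cU$ is
\[O\Bigl(\frac{(\deg P-r)^2+\varepsilon_P(\deg P)^2}{r}\Bigr).\]
Summing over $P$ and dividing by $q+1$ proves the first assertion.

\smallskip\noindent\emph{Step 2: the size of $\cU$.}
Call $P$ a \emph{core point} of $U\in\cU$ if $P\in U$ and at least $80\%$ of the lines of $U$ through $P$ belong to $\B$. Let $\xi$ be the number of non-core points on a random line $L$ of $U$. Then $\Var\xi\le\E\xi$, and the covariance of $\xi$ with the indicator of $L\notin\B$ is at least $(0.2-0.1)\E\xi$. So $\E\xi\le100$ by Cauchy--Schwarz, and $U$ has at least $q^{N-3}(1-O(1/q))$ core points.

Let $P$ be a core point of exactly $t_P$ members of $\cU$. Two members share at most $[N-4]\le[N-3]/q$ lines through $P$. So for each integer $t$ with $2\le t\le\min(t_P,q/10)$,
\[\deg P\ge\Bigl(0.8t-\frac{t^2}{2q}\Bigr)[N-3]\ge0.7tr\ge r+0.2tr.\]
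Now \eqref{eq:standard} gives $\sum_{t_P\ge2}\min(t_P,q)^2=O(q^{N-2})$. In particular, only $O(q^{N-4})$ points have $t_P>q$, and
\[|\cU|\,q^{N-3}(1-O(1/q))\le\sum_{t_P\le q}t_P\le[N]+O(q^{N-2}).\]
This proves the second assertion.

\smallskip\noindent\emph{Step 3: finding $K$.}
Let $X$ be the set of points of $V^*$ on the lines $U^\perp$, $U\in\cU$. Then $|X|\le q^3+O(q^2)$. If a plane $S$ shares a line with $U$, then $S^\perp$ meets $U^\perp$. By Step 1, $S^\perp$ therefore misses $X$ for only $O(q^{3N-10})$ planes $S$, a proportion $O(1/q)$.

Lemma~\ref{lem:BB} with $k=3$ gives a $4$-dimensional subspace $K^\perp$ containing $q^3-O(q^2)$ points of $X$. The lines $U^\perp\not\subseteq K^\perp$ account for at most $|\cU|$ of these points. So at least $q^2-O(q)$ of the lines $U^\perp$ lie in $K^\perp$.
\end{proof}

\subsection{Splitting in codimension four}

\begin{prop}\label{prop:first}
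The set $\B$ splits along the subspace $K$ of Proposition~\ref{prop:dense}. Its skew lines are exactly the lifts of a set of lines of $V/K$.
\end{prop}

\begin{proof}
Put $m=N-4$. The letters $p,\ell,\sigma$ denote points, lines and planes of $V/K$. Let $W$ be a random complement of $K$, and let $p_W,\ell_W$ be the corresponding subspaces of $W$. Let $I_\ell$ be the indicator of $\ell_W\in\B$, and define
\[w_\ell=\E I_\ell,\quad w_{\ell,p}=\E(I_\ell\mid p_W)\ \ (p\in\ell),\quad
D_p=\sum_{\ell\ni p}w_{\ell,p},\quad\nu_\sigma=\sum_{\ell\subset\sigma}I_\ell .\]
Write $\sum_\ell w_\ell=q^2+1+e$, so that $\B$ has $q^{2m}(q^2+1+e)$ skew lines. By \eqref{eq:skew} and \eqref{eq:crude}, $0\le e=O(1)$. We also have $1\le\nu_\sigma\le\theta$ and
\begin{equation}\label{eq:excess}
\sum_\sigma\E(\nu_\sigma-1)=\sum_p\E(D_p-1)=(q+1)e.
\end{equation}
Our aim is to prove that $e=0$.

\smallskip\noindent\emph{Step 1: a partial spread.}
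Consider the lines $\ell=U/K$ with $K\subset U\in\cU$. They have $w_\ell\ge0.8$, since only a proportion $O(1/q)$ of the lines of $U$ meet $K$. A plane containing $t\ge2$ of them has $\E(\nu_\sigma-1)\ge0.3t$. So by \eqref{eq:excess}, only $O(q)$ of them meet another one. The rest form a set $\cM$ of $q^2-O(q)$ pairwise disjoint lines. Only $O(q)$ members of $\cU$ do not correspond to lines of $\cM$, and each contains $O(q^{2m})$ lines. Thus Proposition~\ref{prop:dense} gives
\begin{equation}\label{eq:offM}
\sum_{\ell\notin\cM}w_\ell=O(q).
\end{equation}
Call the $O(q^2)$ points not covered by $\cM$ \emph{holes}. Let $\cS$ consist of $\cM$ and of all lines more than half of whose points are holes. Each point lies on $O(q)$ lines of $\cS$. A skew line of $\B$ is \emph{stray} if its image is not in $\cS$.

\smallskip\noindent\emph{Step 2: the number $s$ of stray lines is $O(q^{2m+3/2}e)$.}
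The complement $W$ is the graph of a random linear map into $K$, and such a map takes independent values on linearly independent vectors. So the variables $p_W$ are pairwise independent, and for distinct $\ell,\ell'$ through $p$, the lines $\ell_W,\ell'_W$ are independent given $p_W$. Bessel's inequality and conditioning give, respectively,
\begin{equation}\label{eq:indep}
\sum_{p\in\ell}\Var w_{\ell,p}\le w_\ell(1-w_\ell),\qquad
\E I_\ell I_{\ell'}=\E w_{\ell,p}w_{\ell',p}.
\end{equation}
The first relation can be rewritten as $\sum_{p\in\ell}\E w_{\ell,p}^2\le(q+1)w_\ell-qw_\ell(1-w_\ell)$. Hence
\begin{align*}
\theta(q+1)e\ge\sum_\sigma\E\nu_\sigma(\nu_\sigma-1)
&=\sum_p\E\Bigl(D_p^2-\sum_{\ell\ni p}w_{\ell,p}^2\Bigr)\\
&\ge\sum_p\E(D_p^2-D_p)+q\sum_\ell w_\ell(1-w_\ell).
\end{align*}
Together with \eqref{eq:excess}, this yields
\begin{equation}\label{eq:variance}
\sum_p\E(D_p-1)^2=O(q^3e),\qquad\sum_\ell w_\ell(1-w_\ell)=O(q^2e).
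\end{equation}

In the rest of this step, $p$ ranges over the points that are not holes. Put $g_p=w_{\ell,p}$, where $p\in\ell\in\cM$. Each plane $\sigma$ contains at most one $\ell\in\cM$, and $I_\ell(\nu_\sigma-I_\ell)\le\nu_\sigma-1$. So \eqref{eq:excess} and \eqref{eq:indep} give
\[\sum_p\E g_p(D_p-g_p)\le(q+1)e.\]
Since $\E g_p\ge0.8$, Chebyshev's inequality with \eqref{eq:indep} and \eqref{eq:variance} gives $b:=\sum_p\Pr(g_p<1/2)=O(q^2e)$. Treating the events $g_p\ge1/2$ and $g_p<1/2$ separately, and applying Cauchy--Schwarz on the latter, we obtain
\[\sum_p\E(D_p-g_p)\le2(q+1)e+b+\Bigl(b\sum_p\E(D_p-1)^2\Bigr)^{1/2}=O(q^{5/2}e).\]
The left side is at least $\frac{q+1}2\sum_{\ell\notin\cS}w_\ell=\frac{q+1}2q^{-2m}s$. This proves the bound on $s$.

\smallskip\noindent\emph{Step 3: an exchange.}
Fix $P\in K$, and consider the planes through $P$ that contain no line of $\B$ through $P$. At most $[m-1][N-2]=O(q^{2m-1})$ of them meet $K$ in more than $P$. Of the others, $O(q^{2m})$ project onto lines of $\cM$. Each remaining one is spanned by $P$ and a skew line of $\B$ whose image is not in $\cM$, so by \eqref{eq:offM} there are $O(q^{2m+1})$ of them. As $P$ lies in at least $q^{2m+2}$ planes, $T_P$ is missed by a proportion $O(1/q)$ of the lines of $V/P$. In view of \eqref{eq:deg}, Corollary~\ref{cor:hyp} applies to $T_P$ and gives a hyperplane $H_P/P$.

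Call a cross line $L$ at $P$ \emph{missing} if $L\subseteq H_P$ and $L\notin\B$. For such an $L$, there are $(1-O(1/q))q^{m+1}$ planes $S$ with $S\cap H_P=L$ that contain no line of $\B$ through $P$. At most $[m-1]$ of them meet $K$ in a line, and $O(q)[m]=O(q^m)$ project onto lines of $\cS$. So at least $q^{m+1}/2$ of them are spanned by $P$ and a stray line. Different missing lines at $P$ give different planes, so there are at most $2sq^{-m-1}$ missing lines at $P$. Over all $P\in K$, their number is at most
\[2[m]sq^{-m-1}=O(q^{2m-1/2}e).\]

Add all missing lines to $\B$. The new set splits along $K$, so we may replace its skew lines by the lifts of a spread of $V/K$. The result is a blocking set of size at most
\[|\B|-q^{2m}e+O(q^{2m-1/2}e).\]
Optimality forces $e=0$. Thus no line was missing, and $\B$ itself splits along $K$. Finally, \eqref{eq:variance} shows that every $w_\ell$ is $0$ or $1$.
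\end{proof}

\subsection{The lines meeting a splitting subspace}

\begin{lemma}\label{lem:split}
Let $\B$ split along a subspace $K$ of dimension $m$ and codimension $a\ge4$. Then there are hyperplanes $H_P\ni P$, for $P\in K$, with the following properties, where $Z=\{P\in K:H_P\not\supseteq K\}$.
\begin{enumerate}
\item[(a)] The cross lines at $P$ that belong to $\B$ are exactly those in $H_P$.
\item[(b)] If a line $L\subseteq K$ is not in $\B$, and $L\subseteq H_P$ for all $P\in L$, then these $H_P$ form a pencil. In particular, every irregular line that avoids $Z$ belongs to $\B$.
\item[(c)] The set $\B$ has $q^{2m}F(a)$ skew lines, and
\[|\B|=q^{2m}F(a)+c(a,m)+q^{m-2}|Z|+|\B_K|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $P\in K$, every line of $V/P$ that misses $T_P$ meets $K/P$. The lines meeting $K/P$ form a proportion $O(q^{1-a})$. So \eqref{eq:deg} and Corollary~\ref{cor:hyp} give a hyperplane $H_P/P$. A point outside $K/P$ lies on only $[m-1]<q^{N-3}/2$ lines that meet $K/P$. Hence all cross lines at $P$ in $H_P$ belong to $\B$. There are at least $[N-2]-[m-1]$ of them, so by \eqref{eq:deg}, at most $[m-1]$ lines of $\B$ through $P$ are not contained in $H_P$.

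Let $L$ be as in (b). A plane through $L$ that lies in none of the $H_P$, $P\in L$, contains a line of $\B$ that passes through some $P\in L$ and is not contained in $H_P$. So there are at most $(q+1)[m-1]$ such planes, which is a proportion $\mu=O(q^{-2})$ of the planes through $L$. Apply Lemma~\ref{lem:BB} with $k=1$ to the set of the at most $q+1$ points $H_P$ of $(V/L)^*$. Since $2\mu q<1$, this set contains a line. This proves (b).

Now delete from $\B$, for each $P$, the cross lines at $P$ not contained in $H_P$. A plane meeting $K$ in a single point is still blocked. Let $S\cap K$ be a line $L\notin\B$. If $L\not\subseteq H_P$ for some $P\in L$, then $S\cap H_P$ is a cross line at $P$. Otherwise $S\subseteq H_P$ for some $P\in L$, by (b). So $S$ is still blocked, and the other planes are clearly blocked as well. By optimality nothing was deleted, which proves (a).

Finally, the skew lines can be replaced by the lifts of an optimal set of $V/K$. So equality holds in \eqref{eq:skew}, and (c) follows from (a).
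\end{proof}

\subsection{Passing to a smaller subspace}

\begin{prop}\label{prop:next}
In the setting of Lemma~\ref{lem:split}, suppose that $m>a$. Then $\B$ splits along a subspace $K'<K$ with $m-a\le\Dim K'<m$. Moreover, $Z\subseteq K'$, and for points $Q\in K\setminus K'$ the hyperplane $H_Q$ depends only on the image of $Q$ in $K/K'$.
\end{prop}

\begin{proof}
\emph{Step 1: only a proportion $O(q^{-3})$ of the lines of $K$ are irregular.}
Comparing Lemma~\ref{lem:split}(c) with \eqref{eq:fine}, we get
\[q^{m-2}|Z|+\bigl(|\B_K|-F(m)\bigr)\le[m-a][m-1]=O(q^{2m-7}).\]
Both terms on the left are non-negative. Thus $|Z|=O(q^{m-5})$, and $O(q^{2m-7})$ lines of $K$ meet $Z$. Using \eqref{eq:mean} in dimension $m\ge5$, we also get $\sum_{S\subseteq K}(\deg S-1)=O(q^{3m-10})$.

By Lemmas~\ref{lem:plane} and~\ref{lem:split}(b), a plane $S\subseteq K$ avoiding $Z$ contains at most $2(\deg S-1)$ irregular lines. Each line of $K$ avoiding $Z$ lies in at least $[m-2]-|Z|\ge q^{m-3}/2$ such planes. So there are $O(q^{2m-7})$ irregular lines in all, out of at least $q^{2m-4}$.

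\smallskip\noindent\emph{Step 2: there are two kinds of points.}
Fix $P\in K$. It lies in at least $q^{2m-6}$ planes of $K$, and only $O(q^{2m-7})$ of them contain an irregular line missing $P$. By Lemma~\ref{lem:plane}, two random flags at $P$ have a common type with probability $1-O(1/q)$. So one type is shared by a proportion $1-O(1/q)$ of the flags at $P$. Call $P$ \emph{null} if this type is $0$.

Suppose that the type is a hyperplane $H$. We claim that $H_P=H$. Assume otherwise. If $P\notin Z$, then the lines of the flags of type $H$ are irregular and avoid $Z$, so they belong to $\B$. If $P\in Z$, then $\B$ has $q^{m-2}$ additional cross lines at $P$. In either case,
\[\deg P\ge q^{m-1}[a-1]+q^{m-2}/2.\]
Replace the lines of $\B$ through $P$ by the following lines through $P$: the cross lines in $H$, the lines $L\subseteq K$ for which $(P,L)$ is not of type $H$, and the lines in one hyperplane of $K$ containing $P$. There are only $q^{m-1}[a-1]+O(q^{m-3})$ of them.

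Planes missing $P$ are unaffected. A plane $S$ through $P$ is clearly blocked if $S\cap K=P$ or $S\subseteq K$. If $S\cap K$ is a line, then this line has either been chosen or become regular, and $S$ is blocked as in Lemma~\ref{lem:constr}. This contradicts optimality and proves the claim.

Thus a point that is not null lies outside $Z$, and a proportion $1-O(1/q)$ of the lines of $K$ through it are regular.

\smallskip\noindent\emph{Step 3: the null points form a subspace of the stated dimension.}
Put $h(x)=H_{\gen x}$ for vectors $0\ne x\in K$, and $h(0)=V$. The function $\delta(v)=\Pr_{x\in K}(h(x+v)\ne h(x))$ is subadditive on $K$. By Step 2, it is $O(1/q)$ if $\gen v$ is a null point, and $1-O(1/q)$ for all other $v\ne0$. So the null points are the points of a subspace $K'$. Most lines of $K$ through a null point are irregular, so $K'\ne K$ by Step 1.

By averaging, some point $p$ of $V/K$ is such that $X=\{P\in K\setminus Z:p\in H_P/K\}$ has at most $[m][a-1]/[a]<[m-1]$ elements. Every regular line meets $X$, so Corollary~\ref{cor:hyp} gives a hyperplane $J$ of $K$. Almost all lines of $K$ through a point of $J\setminus X$ are irregular, so such a point is null. The number of these points is at least
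\[[m-1]-\frac{[m][a-1]}{[a]}=\frac{q^{a-1}[m-a]}{[a]}>[m-a-1].\]
Hence $\Dim K'\ge m-a$.

\smallskip\noindent\emph{Step 4: $h(u+v)=h(u)$ for all vectors $u\in K\setminus K'$ and $v\in K'$.}
For a proportion $1-O(1/q)$ of the vectors $x\in K$, both $\gen{u,x}$ and $\gen{u+v,x}$ are regular lines and $h(x+u+v)=h(x+u)$. The two pencils then share the distinct members $h(x)$ and $h(x+u)$, so they coincide.

If $h(u)\ne h(u+v)$, it follows that $h$ maps at least half of the points of $K$ into the pencil determined by these two hyperplanes. Two random distinct points then have the same image with probability at least $1/(5q)$. Such points span an irregular line, contrary to Step 1.

\smallskip\noindent\emph{Step 5: $\B$ splits along $K'$.}
Let a plane $S$ meet $K'$ in a single point $P$, and choose a line $L$ with $P\in L\subseteq S\cap H_P$. If $L\not\subseteq K$, then $L\in\B$ by Lemma~\ref{lem:split}(a). Otherwise the other $q$ points of $L$ are assigned one and the same hyperplane, which contains $K$. Then $L\in\B$ by Lemma~\ref{lem:split}(b).
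\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}}

In our notation, Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:rec}
F(a+m)=q^{2m}F(a)+c(a,m)+F(m)
\end{equation}
whenever $a\ge4$ is a power of two and $1\le m\le a$. Given this, Lemma~\ref{lem:constr} shows that the sets in Theorem~\ref{thm:structure} are optimal. We prove both theorems by induction, so assume that they hold in all dimensions from $5$ to $N-1$.

\smallskip\noindent\emph{Step 1: the possible codimensions.}
We first show that
\begin{equation}\label{eq:gap}
F(a+1)-q^2F(a)\le[a-1]-1\quad\text{if $3\le a<N$ and $a$ is not a power of two.}
\end{equation}
For $a=3$ the left side is $1$. Otherwise write $a=b+j$, where $b\ge4$ is a power of two and $1\le j<b$. Bound $F(a+1)$ by \eqref{eq:fine}, evaluate $F(a)$ by induction, and then use \eqref{eq:deg}:
\begin{align*}
F(a+1)-q^2F(a)&\le q^j[b-1]+F(j+1)-q^2F(j)\\
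&\le q^j[b-1]+[j-1]=[a-1]-q^{j-1}.
\end{align*}

Suppose that $\B$ splits along a subspace of dimension $m$ whose codimension $a\ge4$ is not a power of two. By \eqref{eq:crude} and \eqref{eq:gap},
\begin{align*}
F(N)&\le q^{2m-2}F(a+1)+c(a+1,m-1)+\qb{m-1}2\\
&\le q^{2m}F(a)+c(a,m)+\qb m2-q^{2m-2}.
\end{align*}
Since $\qb m2<q^{2m-2}$, this contradicts Lemma~\ref{lem:split}(c).

\smallskip\noindent\emph{Step 2: the value of $F(N)$.}
Start with the subspace given by Proposition~\ref{prop:first}, and apply Proposition~\ref{prop:next} as long as the dimension exceeds the codimension. Each application takes the codimension from $a$ into the interval $(a,2a]$, so by Step 1 it doubles. We end with a subspace $K$ whose codimension $a$ is a power of two and whose dimension satisfies $1\le m\le a$.

Now $[m-a]=0$ and $|\B_K|\ge F(m)$. So Lemma~\ref{lem:split}(c) and \eqref{eq:fine} prove \eqref{eq:rec}. They also show that $Z=\emptyset$ and that $\B_K$ is optimal.

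\smallskip\noindent\emph{Step 3: the structure of $\B$.}
By Lemma~\ref{lem:split}(b), the lines of $K$ outside $\B_K$ are regular. Each line of the optimal set $\B_K$ is its only member in some plane of $K$, so it is regular by Lemma~\ref{lem:plane}. The cross lines are given by Lemma~\ref{lem:split}(a).

It remains to show that membership of a skew line in $\B$ depends only on its image. The images then form a blocking set of $V/K$, which is optimal by Lemma~\ref{lem:split}(c). This property holds for the first subspace of the chain, by Proposition~\ref{prop:first}. We show that it passes from any member $K$ of the chain, of dimension $m$ and codimension $a<m$, to the next member $K'$.

For lines skew to $K$ the property is inherited. For cross lines at points of $K\setminus K'$ it follows from Proposition~\ref{prop:next}. These two classes contain $q^{2m}F(a)$ and $q^{2(m-a)}c(a,a)$ lines of $\B$, respectively. In total, $q^{2(m-a)}F(2a)$ lines of $\B$ are skew to $K'$. By \eqref{eq:rec} for $F(2a)$, exactly $q^{2(m-a)}F(a)$ of them lie in $K$. So by the equality case of \eqref{eq:skew}, each complement of $K'$ in $K$ contains exactly $F(a)$ lines of $\B$.

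Let $L,L'$ be lifts of the same line of $K/K'$. They differ by a linear map into $K'$, which is a sum of maps of rank one. So we may assume that $L'\subset\gen{L,P}$ for a point $P\in K'$. Choose $Y\le K$ of dimension $a+1$ with $L\subset Y$ and $Y\cap K'=P$. Exactly $q^2F(a)$ lines of $\B_Y$ miss $P$. Add to them the $[a-1]$ lines through $P$ in one hyperplane of $Y$ containing $P$. This gives a blocking set $\B'$ of $Y$, which is optimal by \eqref{eq:rec}.

By induction, $\B'$ has the form in Theorem~\ref{thm:structure}, with a point $P'$ as its distinguished subspace. By \eqref{eq:deg} and \eqref{eq:gap}, every point other than $P'$ has $\B'$-degree at most
\[q\bigl(F(a)-q^2F(a-1)\bigr)+1\le q([a-2]-1)+1<[a-1].\]
Hence $P'=P$, and so $L\in\B$ if and only if $L'\in\B$. \qed

\subsection{Computing the limit density}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
By averaging over hyperplanes, $\varrho(n,q)$ is non-decreasing in $n$; see \cite[Section 4]{KNS}. So we may let $N=n+1$ run through the powers of two. Put
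\[d(N)=\Bigl(\qb N2-qF(N)\Bigr)\Big/(q^{2N}-1).\]
Then $d(4)=(q^2+1)^2/(q^8-1)$. For $a=4,8,16,\dots$, equations \eqref{eq:lines} and \eqref{eq:rec} give
\[d(2a)=d(a)+\frac{q^{a-1}[a]}{q^{4a}-1}=d(a)+\frac{q^{a-1}}{(q-1)(q^a+1)(q^{2a}+1)}.\]
Since $(q^{2N}-1)/\qb N2\to q(q-1)(q^2-1)$, the limit density is $1/q-(q-1)(q^2-1)\lim_jd(2^j)$. This is the stated expression.

With $y_j=q^{-2^j}$, the series in the statement equals
\[\sum_{j\ge2}\frac{y_j^2-y_j^3}{1-y_j^4}=\frac1{q^8-1}-\sum_{i\ge1}p_iq^{-4i},\]
where $p_i=1$ if the odd part of $i$ is $3$ modulo $4$, and $p_i=0$ otherwise. This is the paperfolding sequence. It is generated by a finite automaton, since $p_i$ is the binary digit of $i$ just before its last $1$. It is not eventually periodic, since $p_{3i}\ne p_i$ for all $i$. Adamczewski and Bugeaud \cite{AB} proved that the expansion of an irrational algebraic number in an integer base $b\ge2$ cannot be generated by a finite automaton. Taking $b=q^4$ completes the proof.
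\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

The constant $q_0$ can be extracted from the proof, but it is large and we have not computed it. The argument says nothing about the finitely many smaller fields. For these, the formula of Theorem~\ref{thm:main} still gives an upper bound \cite{KNS}, and it is exact for $n=4$ by \cite{EM}.

\begin{problem}
Does Theorem~\ref{thm:main} hold for every prime power $q$? In particular, is $f(5,2)=122$?
\end{problem}

One may also block subspaces of projective dimension $s\ge3$ by lines. Metsch \cite{Metsch} solved this problem for $2s<n\le3s-3$ and large $q$, and his extremal sets are again built by lifting a spread from a quotient. It would be interesting to know whether the optimal sets split along a chain of subspaces for larger $n$ as well.

\end{document}
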